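# Characteristic Relations of Type-II and Type-III Intermittencies in Deterministic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relations $\langle l\rangle\propto\epsilon^{-\nu}$ of type-II and type-III intermittencies are usually obtained by averaging over a prescribed reinjection probability. Here the average of $N$ successive laminar lengths along one orbit is determined rigorously, with no assumption on the reinjection statistics, for one-dimensional maps whose critical orbits are nonrecurrent at the threshold. Its limiting distribution is given in closed form and depends on $N$ and $\epsilon$ through $N\epsilon^{1-\nu}$. The power law holds, with an exact amplitude, for $\epsilon^{\nu-1}\ll N\ll\epsilon^{-1}$. Both bounds are sharp. In particular, the law can fail for the infinite-time average arbitrarily close to the threshold.

PACS numbers: 05.45.-a, 05.45.Ac

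A nonlinear system is called intermittent when long, nearly periodic stretches of its motion (laminar phases) alternate with chaotic bursts. Pomeau and Manneville [1] distinguished three types by the way a periodic orbit loses stability. For types II and III the distance from that orbit obeys $|y_{n+1}|\simeq(1+\epsilon)|y_n|+a|y_n|^3$ with $a,\epsilon>0$. The characteristic relation is the dependence of the average laminar length $\langle l\rangle$ on $\epsilon$. Kim, Yim, Ryu, and Park [2] found $\langle l\rangle\propto\epsilon^{-\nu}$, where $\nu=1/2$, $3/4$, or $1$ for a reinjection probability distribution (RPD) that is uniform, proportional to $y^{-1/2}$, or concentrated next to the fixed point. They measured $\nu\approx1/2$ in a diode circuit.

The theory has since been extended by del Río, Elaskar, and coworkers [3,4]. They traced an RPD of the form $|y|^{1/z-1}$ to a point of order $z$ that is mapped to the fixed point, which gives $\nu=1-1/(2z)$. Other nonlinearities and other averages have also been treated [5]. These calculations presuppose stationary reinjection statistics. In a deterministic map, however, successive reinjections are correlated, the RPD changes with $\epsilon$, and folds create periodic windows.

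The closest rigorous results known to us concern type-I intermittency [6], the stable laws at the threshold $\epsilon=0$ itself [7,8], and maps without a neutral fixed point. For the last, Dobbs and Korepanov [9] showed that time averages near a Misiurewicz parameter survive a perturbation of size $\epsilon$ for times up to order $1/\epsilon$, and in general no longer. In this Letter we derive the characteristic relation from the map itself. We obtain the whole distribution of the measured average and the exact range of sample sizes in which the exponents of Refs. [2–4] are valid.

Let $f_\epsilon$, $\epsilon\ge0$, be continuous maps of a compact interval $I$ into itself that send endpoints to endpoints. We make three assumptions.

(a) The interior point $0$ is fixed, and near it

$$f_\epsilon(y)=\pm\left[(1+\epsilon)y+a_\epsilon y^3\right]+O(y^4),\qquad a\equiv a_0>0.\tag{1}$$

The lower sign is the normal form of type III. The upper sign is the one-dimensional model of type II.

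(b) The other zeros of $f_\epsilon$ are finitely many interior *reinjection points* $q_i(\epsilon)$, near which

$$|f_\epsilon(y)|=b_i(\epsilon,y)\,|y-q_i|^{z_i},\qquad z_i\ge1,\tag{2}$$

with $q_i$ and $b_i>0$ smooth. Away from them $f_\epsilon(y)$ is smooth in $(\epsilon,y)$, and its critical points, called *folds*, are finite in number, interior, and quadratic. We write $S$ for the set of folds and reinjection points.

(c) At $\epsilon=0$, every periodic orbit other than $0$ has a multiplier of modulus greater than one, and the forward images of the folds stay a positive distance from $S\cup\{0\}$. The map $f_0$ is also mixing: there is an interval $I_0$, with $S\cup\{0\}$ in its interior, such that $f_0^n(J)\supset I_0$ for every open interval $J$ and all large $n$.

Assumption (c) concerns only the threshold map, so $f_\epsilon$ need not be chaotic. Mixing implies that there is at least one reinjection point. We put

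$$z=\max_i z_i,\qquad \alpha=\frac1{2z},\qquad \nu=1-\alpha .$$

Fix a sufficiently small gate $|y|<c$. A laminar phase is a maximal run of iterates in the gate, and $\langle l\rangle_N$ is the mean length of the first $N$ phases of one orbit, any missing phase being counted as zero. The initial point has an arbitrary fixed probability density, and $E$ denotes the average over it. We prove the following three statements.

**(I)** *For almost every orbit of $f_0$, the fraction of reinjections that fall in $|y|<r$ converges to the same function $Q(r)$, and*

$$Q(r)\sim Br^{2\alpha}\quad(r\to0),\qquad 0<B<\infty.\tag{3}$$

*Let $M=NB(\epsilon/a)^\alpha$. As $\epsilon\to0$ and $N\to\infty$ with $N\epsilon\to0$, uniformly in $\sigma>0$,*

$$E\,e^{-\sigma N\langle l\rangle_N}=e^{-M\Phi(\sigma/\epsilon)}+o(1),\qquad \Phi(t)=\frac{\Gamma(1-\alpha)\,\Gamma(\alpha+t/2)}{\Gamma(t/2)}.\tag{4}$$

**(II)** *Suppose that $\epsilon\to0$ through values at which the forward images of the folds under $f_\epsilon$ keep a fixed distance from $S\cup\{0\}$. Then the condition $N\epsilon\to0$ can be dropped, and the limit $\langle l\rangle_\infty$ exists almost surely.*

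**(III)** *Suppose that $f_0^m(s)=p$ for a fold $s$ and a periodic point $p$, and that their continuations satisfy $\partial_\epsilon[f_\epsilon^m(s_\epsilon)-p_\epsilon]\ne0$ at $\epsilon=0$. Let the initial density be uniform. There are a sequence $\epsilon_k\to0$ and a constant $C$ such that, for each $0<\delta\le1$ and $\epsilon=\epsilon_k$ with $k$ large, with probability at least $\delta/C$,*

$$\langle l\rangle_N\le C+\frac{C\delta}{N\epsilon}\,\epsilon^{-\nu}\qquad\text{for all }N.\tag{5}$$

The variable $M$ counts the reinjections that reach the region $ay^2<\epsilon$. We first consider $M\to\infty$. Since $\Phi(0)=0$ and $\Phi'(0)=\pi/(2\sin\pi\alpha)$, Eq. (4) with $\sigma=t\epsilon/M$ gives

$$\frac{\langle l\rangle_N}{A\epsilon^{-\nu}}\to1\ \text{ in probability},\qquad A=\frac{\pi B}{2a^\alpha\sin\pi\alpha}.\tag{6}$$

This holds for $\epsilon^{-\alpha}\ll N\ll\epsilon^{-1}$ with no value of $\epsilon$ excluded, even inside periodic windows. In the setting of (II) it holds for $N=\infty$ as well. The orders $z=1$ and $2$ give $\nu=1/2$ and $3/4$.

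We next consider bounded $M$. If $M$ has a positive limit, the ratio in Eq. (6) remains random. Its limiting law has mean one and variance $[\psi(1)-\psi(\alpha)]/[M\Phi'(0)]$, where $\psi$ is the digamma function. For $z=1$ this variance is $4\ln2/(\pi M)$. The function $\Phi$ is known in probability theory as the Laplace exponent of the inverse local time of a radial Ornstein–Uhlenbeck process [10].

If $M\to0$, the behavior $\Phi(t)\sim\Gamma(1-\alpha)(t/2)^\alpha$ at large $t$ shows that $2aN\langle l\rangle_N/[NB\Gamma(1-\alpha)]^{1/\alpha}$ tends to the stable law with Laplace transform $e^{-t^\alpha}$. A short record therefore shows the exponent zero, although the reinjections reach the fixed point.

Finally, if $N\epsilon$ is bounded below, Eq. (5) with small $\delta$ contradicts Eq. (6). Along the sequence in (III), and for $N\to\infty$, relation (6) thus holds *if and only if* $N\epsilon^\alpha\to\infty$ and $N\epsilon\to0$.

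To prove these statements we start with one laminar phase. Throughout, $\epsilon$ is small, $f=f_\epsilon$, $y_j=f^j(y)$, and $|X|$ is the Lebesgue measure of a set $X$. The constants $C$ and $\lambda>1$ may change from line to line but do not depend on $\epsilon$. Let $l(y)$ be the exit time from the gate, and define

$$\ell(r)=\int_r^\infty\frac{du}{u(\epsilon+au^2)}=\frac1{2\epsilon}\ln\left(1+\frac{\epsilon}{ar^2}\right)\le\frac1{2ar^2}.\tag{7}$$

By Eq. (1), one iterate in the gate increases $|y|$ by $|y|(\epsilon+ay^2)[1+O(\epsilon+|y|)]$, and so lowers $\ell(|y|)$ by $1+O(\epsilon+|y|)$. The part of the phase spent outside any fixed smaller gate has bounded length. Hence, for every $\eta>0$ and all sufficiently small $\epsilon$,

$$|l(y)-\ell(|y|)|\le\eta\,\ell(|y|)+C_\eta.\tag{8}$$

Also $|f'(y)|\ge|f(y)/y|\ge1$ in the gate. Multiplying along the phase gives $|Df^{l(y)}(y)|\ge c/|y|$.

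For the bursts we use Mañé's theorem [11]: a compact forward invariant set of a $C^2$ interval map is uniformly expanding if it contains no critical point and all its periodic points are hyperbolic repelling. Let $U$ be a fixed open neighborhood of $S\cup\{0\}$, and let $\Omega_n(U)$ be the set of $y$ with $y_0,\dots,y_{n-1}\notin U$. Then

$$|Df^n|\ge\lambda^n/C\ \text{ on }\Omega_n(U),\qquad|\Omega_n(U)|\le C\lambda^{-n}.\tag{9}$$

The first bound follows by applying the theorem to the points that never enter $U$ under $f_0$. It extends to finite orbit segments and to small $\epsilon$ by compactness.

For the second bound, let $Z_n$ be the supremum over $y'$ of $\sum|Df^n(y)|^{-1}$, summed over $y\in\Omega_n(U)$ with $y_n=y'$. Then $|\Omega_n(U)|\le|I|Z_n$ and $Z_{n+k}\le Z_nZ_k$. Take a smaller neighborhood $U'$ with closure in $U$. By the first bound, an interval of small fixed length around $y'$ pulls back along these orbits, with bounded distortion, to disjoint intervals in $\Omega_n(U')$. By mixing, a fixed fraction of each enters $U'$ within a bounded number $n_1$ of further steps. Thus $Z_n\le C|\Omega_n(U')\setminus\Omega_{n+n_1+1}(U')|$, and $\sum Z_n\le C$. Submultiplicativity now gives exponential decay.

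We next show that the contraction suffered near $S$ is recovered, using the standard shadowing argument [12]. Let $d(y)$ be the distance from $y$ to $S$. There is $\delta_0>0$ such that, whenever $0<d=d(y)<\delta_0$, some $m\ge1$ satisfies

$$|Df^m(y)|\ge\frac{d}{C(d^2+\zeta)},\qquad d(y_j)\ge\delta_0\quad(1\le j\le m).\tag{10}$$

Here $\zeta=0$ near a reinjection point and $\zeta=\epsilon$ near a fold. Near $q_i$, take $m=1+l(y_1)$. Then $|Df^m(y)|\ge c|f'(y)/f(y)|\ge1/(Cd)$.

Near a fold, let $v_1,v_2,\dots$ be its forward images at $\epsilon=0$, and put $D_j=|Df_0^{j-1}(v_1)|$, $\Delta_j=|y_j-v_j|$, and $\xi=d^2+\epsilon$. By (c) and Eq. (9), $D_j/D_i\ge\lambda^{j-i}/C$ for $j\ge i$. For a small constant $\delta_1$, let $m+1$ be the first index with $D_{m+1}\xi>\delta_1$. Then $D_m\ge1/(C\xi)$, and $\sum_{j\le m}D_j\xi$ is at most a fixed multiple of $\delta_1$. Taylor's formula gives $\Delta_1\le C\xi$ and

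$$\frac{\Delta_{j+1}}{D_{j+1}}\le(1+C\Delta_j)\frac{\Delta_j}{D_j}+\frac{C\epsilon}{D_{j+1}}.$$

For small $\delta_1$, induction yields $\Delta_j\le CD_j\xi$ for $j\le m$, so $\sum_{j\le m}(\Delta_j+\epsilon)=O(\delta_1)$. The $y_j$ therefore stay away from $S$, and $|Df^{m-1}(y_1)|\ge D_m/2$. Since $|f'(y)|\ge d/C$, Eq. (10) follows. In the setting of (II) we can shadow the orbit of the fold under $f_\epsilon$ itself, with $\xi=d^2$. Then $\zeta=0$ everywhere.

To pass from one reinjection to the next we construct a return map. By mixing, periodic points of $f_0$ are dense in $I_0$. Choose finitely many periodic orbits, other than $0$, that pass close to each $s\in S$ on both sides, and let $\Pi$ be their continuation to $\epsilon$. Let $Y_s$ be the component of $I\setminus\Pi$ containing $s$, and let $Y=\bigcup_sY_s$. We take $Y\subset I_0$, disjoint from the gate and contained in $\{d<\delta_0\}$.

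Suppose that $y\notin Y$ first enters $Y$ at time $n$, in $Y_{s'}$. For $j<n$, let $J_j$ be the component of $f^{-(n-j)}(Y_{s'})$ containing $y_j$. It misses the invariant set $\Pi\supset\partial Y$, so it misses $Y$. It also misses $\partial I$. Hence $f^{n-j}$ has a smooth inverse $e_j$ from $Y_{s'}$ onto $J_j$. These *entry intervals* $J_j$ are pairwise disjoint, because their entry times differ. Since $|f''/f'|\le C/d$,

$$\left|\frac{e_0''}{e_0'}\right|\le C\sum_{j<n}\frac{|e_j'|}{d(y_j)}\le C\sum_{j<n}|e_j'|.\tag{11}$$

To verify the second inequality, consider a term with $d(y_j)<\delta_0$. As $y_j\notin Y$, we have $d(y_j)^2\ge\epsilon$ for small $\epsilon$, so Eq. (10) bounds the term by $C|e'_{j+m}|$. The second part of Eq. (10) shows that the indices $j+m$ so obtained are distinct and less than $n$.

The integral of the last sum over $Y_{s'}$ is $\sum|J_j|\le|I|$. All entry maps therefore have distortion at most a constant $K$ that is *independent of $Y$*. Substituting $|e_j'|\le K|J_j|/|Y_{s'}|$ in Eq. (11) also gives $|e_0''/e_0'|\le C/|Y_{s'}|$.

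Moreover, for any $\theta>0$, all entry intervals are shorter than $\theta$ once $Y$ is small enough. Indeed, an interval of length $\theta$ covers a point of $S$ within a bounded time, by mixing. Until then its images have length at least some $\theta'>0$, and it suffices to take every $|Y_s|<\theta'$.

Let $R$ be the first return map to $Y$, written in a coordinate $x$ that rescales each $Y_s$ to unit length. Each monotone branch of $R$ is $f$ followed by an entry map. It is onto a component of $Y$ unless it ends at a fold. By Eq. (10) and the distortion bound, on $Y_s$ we have $1/|R'|\le CK\theta(d+\zeta/d)/|Y_s|$, with $C$ independent of $Y$. We fix $Y$ so that $CK\theta\le1/4$, and from now on constants may depend on $Y$. Using $d\le|Y_s|$ and the chain rule, we obtain

$$\frac1{|R'|}\le\min\left\{\frac14,Cd\right\}+\frac{C\zeta}{d},\qquad\frac{|R''|}{R'^2}\le C_1+\frac{C\zeta}{d^2}.\tag{12}$$

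For an excursion from $x$ to $R(x)$, let $\tau$ be its duration, $\kappa$ the number of its laminar phases, and $L$ their total length. Let $l^*=l(f(x))$ if $x$ lies in some $Y_{q_i}$, and $l^*=0$ otherwise. Then

$$0\le\kappa\le\tau-l^*,\qquad0\le L-l^*\le\tau-l^*,\qquad|\{\tau-l^*>n\}|\le C\lambda^{-n}.\tag{13}$$

Only the last bound needs proof. An orbit can enter a sufficiently small neighborhood of $0$ only from some $Y_{q_i}$. After the first $1+l^*$ steps, the excursion therefore avoids a fixed $U$ until it returns, and Eq. (9) applies. The points of the gate that exit into a set $X$ have measure at most $2r+Cr^{-2}|X|$ for any $r$, because $l\le C/r^2$ for $|y|\ge r$ and $f$ is injective and noncontracting in the gate. This measure is thus at most $C|X|^{1/3}$. Since also $|f^{-1}X|\le C|X|^{1/\max(2,z)}$, the exponential decay is preserved.

In particular, $R$ is defined almost everywhere. As $\epsilon\to0$, both $R$ and $\kappa$ converge almost everywhere to their threshold values $R_0$ and $\kappa_0$, because almost every excursion of $f_0$ is finite and misses $\partial Y$ and $\pm c$.

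We now show that the excursions add up as if they were independent. The method combines a variation estimate [13], a weighted transfer operator [8], and a small hole [14]. Let $g$ be either $L$ or $\kappa$, let $H$ be the set of points within distance $\rho$ of a fold, and put

$$w=e^{-\sigma g}\,\mathbf 1_{Y\setminus H},\qquad\mathcal L\phi(x')=\sum_{R(x)=x'}\frac{w(x)\phi(x)}{|R'(x)|}.$$

Suppose that $\omega=\sigma+\rho+\epsilon/\rho$ is small. When $\zeta=0$ everywhere, we take instead $H=\emptyset$ and $\omega=\sigma+\epsilon$. By Eq. (12), $|R'|\ge2$ outside $H$. By Eqs. (7), (8), and (13), $\int(1-w)\to0$ as $\omega\to0$.

The jumps of $w$ inside the branches, each divided by $|R'|$, sum to at most $C\omega$. Indeed, the edges of $H$ contribute at most $C(\rho+\epsilon/\rho)$. On one branch the jumps of $g$ total at most $2$, since each of $\pm c$ lies in at most one of the disjoint intervals $J_j$. A branch $J$ that misses $H$ is onto, so

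$$\sup_J\frac1{|R'|}\le|J|+\int_J\frac{|R''|}{R'^2}.$$

These quantities have a bounded sum by Eq. (12). Only boundedly many branches contain an edge of $H$, so the jumps of $g$ contribute at most $C\sigma$.

Fix $K_1\ge2C_1$. Consider the probability densities on $Y$ whose derivative, regarded as a measure, satisfies

$$|\phi'|\le K_1\phi+\mu,\qquad\mu(Y)\le\eta\le1,\tag{14}$$

for some positive measure $\mu$. They obey $\sup\phi\le K_1+2$. Differentiate $w\phi/|R'|$ on each branch and transport the result by $R$. The ends of the branches produce no jumps inside $Y$, since each end either maps to $\partial Y$ or lies in $H$. The three factors contribute to $|(\mathcal L\phi)'|$ as follows.

- The factor $\phi$ gives at most $(K_1/2)\mathcal L\phi$ and a measure of mass $\eta/2$.
- The factor $1/|R'|$ gives at most $C_1\mathcal L\phi$ and a measure of mass $C\int_{Y\setminus H}\zeta/d^2\le C\omega$.
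- The factor $w$ gives a measure of mass at most $C\omega$.

Since $\int\mathcal L\phi=\int w\phi\ge3/4$, the normalized image satisfies Eq. (14) with $\eta$ replaced by $2\eta/3+C\omega$. The class (14) with $\eta=3C\omega$ is therefore invariant.

Start with a smooth density $\phi_0$ on $Y$ that is bounded away from zero, and take $K_1$ large enough to include it. Put $\phi_j=\mathcal L^j\phi_0/\int\mathcal L^j\phi_0$ and $\bar\phi_n=n^{-1}\sum_{j<n}\phi_j$. We claim that

$$\sup_Y|\bar\phi_n-h|\to0\qquad(n\to\infty,\ \omega\to0\text{ in any manner}),\tag{15}$$

where $h$ is an invariant density of $R_0$ that is Lipschitz and bounded away from zero.

By Eq. (14), $|\bar\phi_n(x)-\bar\phi_n(x')|\le C|x-x'|+C\omega$ on each component. Every sequence therefore has a uniformly convergent subsequence, and its limit satisfies $|h'|\le K_1h$. For bounded continuous $\chi$,

$$\int\chi\,\phi_{j+1}=\int(\chi\circ R)\,\phi_j+O\left(\int(1-w)\right).$$

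Averaging over $j$ and using $R\to R_0$ shows that $h$ is invariant under $R_0$.

By mixing, a nonnegative invariant density that is positive on an interval is positive almost everywhere on $Y$. Together with $|h'|\le K_1h$, this bounds $h$ from below. If $\tilde h$ were a different limit, the positive and negative parts of $h-\tilde h$ would both be invariant, since the transfer operator is positive and preserves integrals. Both would then be positive almost everywhere, which is impossible. This proves Eq. (15). Applied with $\epsilon=\sigma=0$ to an $L^1$-dense set of $\phi_0$, it also shows that $h$ is ergodic.

By the definition of $\mathcal L$,

$$E\prod_{j<n}w(R^jx)=\int\mathcal L^n\phi_0=\prod_{j<n}\left[1-\int(1-w)\phi_j\right].\tag{16}$$

Setting $\sigma=0$ shows that the first $n$ returns meet $H$ with probability at most $Cn\rho$. When $n\to\infty$ and $n\epsilon\to0$, we choose $\rho=\sqrt{\epsilon/n}$, so that both $n\rho$ and $\epsilon/\rho$ tend to zero. This is the only use of the upper bound on $N$. Taking logarithms in Eq. (16) and using Eq. (15), we find for $\sigma\to0$ that

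$$n\int(1-e^{-\sigma g})\,h\to\Psi<\infty\quad\text{implies}\quad E\exp\Big[-\sigma\sum_{j<n}g(R^jx)\Big]\to e^{-\Psi}.\tag{17}$$

We first apply this to $g=\kappa$ with $\sigma=t/n$. By Eq. (13) the functions $\kappa$ are uniformly integrable, so $\Psi=t\bar\kappa$, where $\bar\kappa=\int\kappa_0h>0$. Thus $n^{-1}\sum_{j<n}\kappa(R^jx)\to\bar\kappa$ in probability.

At $\epsilon=0$ the ergodic theorem gives the existence of $Q$. For small $r$, reinjections into $|y|<r$ come only from the $Y_{q_i}$. Equation (2) then gives Eq. (3), with

$$B=\frac2{\bar\kappa}\sum_{i:\,z_i=z}h(q_i)\,b_i(0,q_i)^{-1/z},\tag{18}$$

where $h$ is written as a density in the original coordinate.

We next take $g=L$. Define

$$\Theta(\sigma)=\int_0^\infty\left(1-e^{-\sigma\ell(r)}\right)d(Br^{2\alpha}).$$

Integrating by parts and substituting $u=e^{-2\epsilon\ell(r)}$ gives, with $t=\sigma/\epsilon$,

$$\Theta(\sigma)=B\left(\frac\epsilon a\right)^\alpha\frac t2\int_0^1u^{t/2+\alpha-1}(1-u)^{-\alpha}du=B\left(\frac\epsilon a\right)^\alpha\Phi(t).\tag{19}$$

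We claim that, as $\epsilon,\sigma\to0$ in any manner,

$$\int(1-e^{-\sigma L})\,h\sim\bar\kappa\,\Theta(\sigma).\tag{20}$$

Since $\int_0r^{2\alpha-3}dr$ diverges, Fatou's lemma gives $\Theta/\sigma\to\infty$. Errors of order $\sigma$ can therefore be discarded. By Eqs. (7), (8), and (13), these include the replacement of $L$ by $l^*$, the constant $C_\eta$, and the contributions of $|f(x)|>r_0$ on the left and $r>r_0$ on the right, for any fixed $r_0$.

For small $r_0$ and all $r\le r_0$, the $h$-measure of $\{x\in Y:|f(x)|<r\}$ lies within a factor $1\pm\eta$ of $\bar\kappa Br^{2\alpha}$. The function $1-e^{-\sigma\ell(r)}$ is decreasing, so its integrals against these two distributions agree within the same factor. By concavity, replacing $\ell$ by $(1\pm\eta)\ell$ costs at most another such factor. As $\eta$ is arbitrary, Eq. (20) follows.

Now let $n_\pm=\lfloor(1\pm\eta)N/\bar\kappa\rfloor$. By the law of large numbers for $\kappa$, with probability tending to one,

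$$\sum_{j<n_-}L(R^jx)\le N\langle l\rangle_N\le\sum_{j<n_+}L(R^jx).$$

Take any sequence along which $N\Theta(\sigma)=M\Phi(\sigma/\epsilon)$ has a limit $\Psi$. If $\Psi$ is finite, then $\sigma\to0$. Equations (17) and (20), followed by $\eta\to0$, show that the left side of Eq. (4) tends to $e^{-\Psi}$. The case $\Psi=\infty$ follows by monotonicity in $\sigma$. This proves Eq. (4), uniformly in $\sigma$, for the initial density $\phi_0$.

For a general initial density on $I$, Eq. (9) shows that all but an arbitrarily small probability lies in $Y$ and in finitely many entry intervals. These depend smoothly on $\epsilon$. The time before entry is thus bounded in probability, and the density at entry converges in $L^1$ as $\epsilon\to0$. Approximating its limit in $L^1$ by densities such as $\phi_0$ completes the proof of (I).

In the setting of (II) there is no hole, so $N$ is unrestricted. All branches of $R$ are then onto and expanding. Every interval eventually covers a component of $Y$, and then all of $Y$ by mixing. The argument for Eq. (15) therefore gives a positive ergodic invariant density at each fixed small $\epsilon$. Since $L$ and $\kappa$ are integrable, $\langle l\rangle_\infty$ exists almost surely. This proves (II).

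To prove (III) we first locate periodic windows by the usual construction (compare Ref. [9]). Let $m'$ be twice the period of $p$, and let $\Lambda_\epsilon>1$ be the multiplier of $f^{m'}$ at $p_\epsilon$. By mixing there is a point $x^*$ close to $p$, on the side toward which $f^m(s)$ moves, whose orbit under $f_0$ visits the gate and then hits $s$. No orbit of $f_0$ leads from $S$ back to $S$. This orbit therefore meets $S$ only at its end, and $x^*$ continues to $\epsilon>0$.

The $k$th preimage of $x^*$ under the branch of $f^{-m'}$ fixing $p_\epsilon$ lies at a distance of order $\Lambda_\epsilon^{-k}$ from $p_\epsilon$. The point $f^m(s)$ lies at a distance of order $\epsilon$. By the intermediate value theorem they coincide at some $\epsilon=\epsilon_k\to0$, where $\Lambda_\epsilon^k$ is of order $1/\epsilon$.

The fold $s$ is then periodic. By bounded distortion near $p$, one period sends a point at distance $d\le\epsilon$ from $s$ to a distance at most $Cd^2/\epsilon$. An interval $W$ around $s$, of length comparable to $\epsilon$, is thus attracted to the cycle. The cycle visits the gate but keeps a distance from $0$ that is independent of $k$. An orbit that enters $W$ consequently has infinitely many further laminar phases, all of length at most $C$.

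It remains to estimate the chance of entering $W$. Take $g=L$, $n=\lfloor\delta/\epsilon\rfloor$, $\sigma=\epsilon^\nu/n$, and $\rho=C_2\epsilon$. By Eq. (15) we can fix $C_2$, independently of $\delta$, so that $W\subset H$ and $\bar\phi_n\ge h/2$ for large $k$. Equations (8), (13), and (19) give $\int L\le C\epsilon^{-\nu}$. Hence $\int(1-w)\phi_j\le C/n$, and Eq. (16) gives $\int\mathcal L^j\phi_0\ge1/C$ for $j\le n$.

Let $\mathcal E$ be the event that the first visit to $H$ occurs before the $n$th return and lies in $W$. Let $T$ be the laminar time accumulated before that visit. Then

$$E\left[e^{-\sigma T}\mathbf 1_{\mathcal E}\right]=\sum_{j<n}\int_W\mathcal L^j\phi_0\ge\frac nC\int_W\bar\phi_n\ge\frac\delta{C_3}.\tag{21}$$

The same identity with $\sigma=0$ gives $\Pr(\mathcal E)\le C_3\delta$, after enlarging $C_3$. It follows that, with probability at least $\delta/(2C_3)$, the event $\mathcal E$ occurs and $\sigma T\le\ln(2C_3^2)$. In that case $T\le C\delta\epsilon^{-1-\nu}$ and $N\langle l\rangle_N\le T+CN$ for every $N$, which is Eq. (5). The uniform density on $I$ dominates a fixed multiple of $\phi_0$, so (III) follows.

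An explicit type-III system meets all these assumptions. On $I=[-1,1]$ define the analytic maps

$$f_0(\sin u)=-\sin F(u),\quad F(u)=3u-\sin2u,\quad f_\epsilon(y)=f_0(y)\left[1+\epsilon(1-y^2)(1-4y^2)\right].\tag{22}$$

Here $a=4/3$ and $z=1$. Since $F'=1+4\sin^2u$, iteration of $F$ stretches every interval without bound, so $f_0$ is mixing. For the same reason all periodic orbits other than $0$ are hyperbolic repelling. The two folds lie in $1/2<|y|<1$ and map to the fixed endpoints, whose multiplier is $25$. The perturbation moves their images inward at nonzero speed, so (III) applies. This family obeys the $\epsilon^{-1/2}$ law for $\epsilon^{-1/2}\ll N\ll\epsilon^{-1}$, while along $\epsilon_k$ its infinite-time average stays bounded with probability bounded away from zero.

Threshold maps with any $z\ge1$ arise in the same way. One replaces $\sin$ by $\operatorname{sgn}(\sin)|\sin|^z$ on both sides of the definition of $f_0$. One then takes $F$ odd, with $F(\pi-u)=3\pi-F(u)$, smooth with $F'>1$ away from multiples of $\pi$, and satisfying $\sin F=(1+|\sin u|^{2z})^{1/z}\sin u$ near $0$.

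In summary, we have derived the characteristic relations of type-II and type-III intermittencies from deterministic dynamics, for every exponent $1/2\le\nu<1$. The measured average follows the distribution (4), whose only parameters are $z$, $a$, and the reinjection amplitude $B$ of the threshold map. It reduces to $A\epsilon^{-\nu}$ when the number of laminar phases lies between $\epsilon^{\nu-1}$ and $\epsilon^{-1}$, and neither bound can be relaxed in general. The results concern noiseless one-dimensional maps satisfying (a)–(c). They do not decide whether the infinite-time law holds for typical $\epsilon$, or what happens when the folds are recurrent at the threshold.

---

[1] Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).

[2] C.-M. Kim, G.-S. Yim, J.-W. Ryu, and Y.-J. Park, Phys. Rev. Lett. **80**, 5317 (1998).

[3] E. del Río and S. Elaskar, Int. J. Bifurcation Chaos **20**, 1185 (2010); **26**, 1650228 (2016); S. Elaskar, E. del Río, and J. M. Donoso, Physica A **390**, 2759 (2011).

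[4] S. Elaskar and E. del Río, *New Advances on Chaotic Intermittency and its Applications* (Springer, 2017).

[5] H. Kodama, S. Sato, and K. Honda, Phys. Lett. A **157**, 354 (1991); H. L. D. de S. Cavalcante and J. R. Rios Leite, Phys. Rev. E **66**, 026210 (2002).

[6] A. J. Homburg and T. Young, Ergodic Theory Dynam. Systems **22**, 203 (2002).

[7] P. Gaspard and X.-J. Wang, Proc. Natl. Acad. Sci. USA **85**, 4591 (1988); T. Sera, arXiv:1810.04571.

[8] J. Aaronson and M. Denker, Stoch. Dyn. **1**, 193 (2001).

[9] N. Dobbs and A. Korepanov, "On the timescale at which statistical stability breaks down," arXiv:1807.03652.

[10] J. Pitman and M. Yor, "On the lengths of excursions of some Markov processes," in *Séminaire de Probabilités XXXI* (Springer, 1997); F. Hirsch and M. Yor, Bull. Belg. Math. Soc. Simon Stevin **20**, 435 (2013).

[11] R. Mañé, Commun. Math. Phys. **100**, 495 (1985); **112**, 721(E) (1987).

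[12] M. Misiurewicz, Publ. Math. IHÉS **53**, 17 (1981); M. Benedicks and L. Carleson, Ann. Math. **122**, 1 (1985). For distortion control near nonrecurrent critical points see S. van Strien, Commun. Math. Phys. **128**, 437 (1990). For entry maps to intervals whose boundary never returns see M. Martens, Ergodic Theory Dynam. Systems **14**, 331 (1994).

[13] A. Lasota and J. A. Yorke, Trans. Am. Math. Soc. **186**, 481 (1973).

[14] G. Keller and C. Liverani, J. Stat. Phys. **135**, 519 (2009).
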